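\documentclass[onecolumn,amsmath,amssymb,notitlepage]{revtex4}

\begin{document}

\title{Consistent Generalized Quantization Principles in Canonical Quantum Gravity\\ and Their Rigidity in Quantum Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A generalized quantization principle deforms the commutators of the three metric and its momentum and inserts the new variables into the constraints of general relativity. In this paper it is determined what such a principle can change if the constraints are to remain first class. A principle without derivatives is consistent only if it rescales Planck's constant. If derivatives of any finite order are admitted, the evolution of a solution of the constraints can be changed if and only if the solution has a region without local Killing fields. In that case consistent principles obeying the Jacobi identity are constructed to all orders in the deformation parameter, with a representation by canonical variables. In the presence of two commuting spatial symmetries the brackets of all observables are canonical up to one constant. It follows that the usual deformed Friedmann and Kantowski--Sachs models are not reductions of any consistent local principle.
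\end{abstract}

\maketitle

\section{Introduction}

A minimal length can be built into quantum mechanics by letting the commutator of position and momentum depend on the momentum \cite{Maggiore},\cite{KMM}. Kober \cite{Kober} proposed to treat the three metric and its momentum in the same way. For two choices of the commutator he inserted the deformed operators into the constraints, and he studied a resulting cosmological Wheeler--DeWitt equation to first order in the deformation parameter. Nonlocal variants appear in \cite{Faizal},\cite{GF}. Deformed brackets have also been widely applied to homogeneous universes and black hole interiors \cite{BM},\cite{Bosso},\cite{Fragomeno},\cite{RY}.

A homogeneous model has one constraint, which commutes with itself for every bracket. The full theory has four constraints per point, and their algebra has to close. This requirement is not examined in \cite{Kober}, and later work treats only parts of it. The Jacobi identity and the reduction by constraints are analysed for finitely many degrees of freedom in \cite{BSM},\cite{BS}. Closure conditions for substitutions of the gravitational variables are derived in \cite{Galvez}. Gingrich \cite{Gingrich} argues that multiplicative deformations of the spherically symmetric brackets are not covariant, and restores covariance by changing the Hamiltonian constraint. The uniqueness theorems \cite{HKT},\cite{GS} concern the complementary problem, in which the bracket is canonical and the constraints are varied.

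Here the problem is treated in the full theory, for local brackets of every finite order. The class of commutators proposed in \cite{Kober} is classified completely, and its nontrivial members turn out to be anomalous. Consistent replacements are constructed to all orders, and the configurations whose evolution can be affected are characterized exactly. Consistency always means closure at leading order in $\hbar$, which is necessary for Dirac quantization.

Several tools are borrowed. The special role of Killing fields for the constraints is known from linearization instability \cite{Moncrief},\cite{AMM}. The analysis of highest derivatives is in the spirit of \cite{AT} and uses Penrose's description of free fields \cite{Penrose}. The construction combines the prolongation of the Killing equations \cite{Nomizu},\cite{BCS} with Gromov's algebraic inversion of underdetermined operators \cite{Gromov}.

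Section II formulates the consistency condition and describes the local solutions of the constraints. Section III treats configurations with and without Killing fields and classifies the principles without derivatives. Section IV contains the application to cosmology.

\section{Generalized Quantization Principles and the Constraints}

\subsection{Local Principles and Their Consistency}

Let $\Sigma$ be a connected three-manifold and set $16\pi G=1$. The variables are $z=(h_{ab},\pi^{ab},\phi,p)$, where $\phi$ is a scalar field with momentum $p$ and an arbitrary smooth potential $U$, which includes the cosmological constant. Everything below also holds in vacuum, with $\phi$ and $p$ deleted. The constraints $\Phi=(\mathcal H,\mathcal H_a)$ are
\begin{equation}
\mathcal H=\frac{\pi^{ab}\pi_{ab}-\frac12\pi^2+\frac12p^2}{\sqrt h}
+\sqrt h\left(-R+\tfrac12D^a\phi D_a\phi+U\right),\qquad
\mathcal H_a=-2D_b\pi^b_a+p\,\partial_a\phi .
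\label{constraints}
\end{equation}
For a lapse and shift $\eta=(N,\xi)$ put $\Phi[\eta]=\int(N\mathcal H+\xi^a\mathcal H_a)$. The proposal of \cite{Kober} is to keep (\ref{constraints}) and to postulate
\begin{equation}
[\hat h_{ab}(x),\hat\pi^{cd}(y)]=i\hbar\,\delta(x-y)
\left\{\delta^c_{(a}\delta^d_{b)}\left[1+\lambda\alpha(\hat h,\hat\pi)\right]
+\lambda\beta^{cd}_{ab}(\hat h,\hat\pi)\right\}.
\label{kober}
\end{equation}

More generally, suppose that the commutators divided by $i\hbar$ tend, at fixed $\lambda$, to a bracket
\begin{equation}
\{F,G\}=\int\frac{\delta F}{\delta z}\cdot\Theta\,\frac{\delta G}{\delta z}.
\end{equation}
The principle is called \emph{local} if $\Theta$ is a skew-adjoint differential operator of finite order whose coefficients are smooth functions of $x$, of $z$ and of finitely many derivatives of $z$. These functions need only be defined on an open set containing the configurations considered. The principle is \emph{ultralocal} if $\Theta$ is a matrix depending on $x$ and $z(x)$ alone. Neither the Jacobi identity nor spatial covariance is assumed, and the components of the metric or of the momentum need not commute with each other. The canonical bracket $\{\ ,\ \}_0$ corresponds to a constant matrix $J$, and $W=\Theta J^{-1}$ measures the deviation from it.

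Let $L$ be the linearization of $\Phi$ and $L^*$ its formal adjoint. The motion generated by $\Phi[\eta]$ is $X\eta$ for the canonical bracket and $Y\eta$ for the generalized one, where
\begin{equation}
X=JL^*,\qquad Y=\Theta L^*=WX .
\end{equation}
The components of $X\eta$ are the right-hand sides of the Einstein evolution equations,
\begin{align}
\delta h_{ab}&=2NK_{ab}+\mathcal L_\xi h_{ab},&
\delta\pi^{ab}&=\sqrt h\,(D^aD^bN-h^{ab}D^2N)+NE^{ab}+\mathcal L_\xi\pi^{ab},\nonumber\\
\delta\phi&=Np/\sqrt h+\mathcal L_\xi\phi,&
\delta p&=\sqrt h\,[D^a(ND_a\phi)-NU']+\mathcal L_\xi p .
\label{ADM}
\end{align}
Here $K_{ab}=(\pi_{ab}-\frac12h_{ab}\pi)/\sqrt h$, and $E^{ab}$ is $-\sqrt h(R^{ab}-\frac12h^{ab}R)$ plus a function of $z$ and $\partial\phi$. A solution $\kappa$ of $X\kappa=0$ is called a Killing initial datum (KID). KIDs correspond to the Killing fields of the spacetime that preserve $\phi$ \cite{Moncrief}.

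Dirac quantization requires $\{\Phi[\eta],\Phi[\eta']\}$ to be a combination of the constraints with regular structure functions. Accordingly a local principle is called \emph{consistent} if
\begin{equation}
L\Theta L^*=LWX\approx0,
\label{consistent}
\end{equation}
which means that the coefficients of this operator vanish wherever $\Phi$ and all its derivatives vanish. The canonical bracket is consistent. Condition (\ref{consistent}) is linear in $\Theta$. For a formal series $\Theta=\sum\lambda^n\Theta_n$ it therefore holds for each $\Theta_n$ separately, and so do all restrictions derived below. The orders of the $\Theta_n$ need not be bounded.

A principle is called \emph{ordinary at} a solution $z$ of the constraints if, along $z$,
\begin{equation}
Y=XT
\label{ordinary}
\end{equation}
for some differential operator $T$. Each generalized motion of $z$ is then an Einstein motion with a redefined lapse and shift.

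\subsection{Free Data of the Constraints}

Fix a chart. Give an $r$-th derivative of $h$ or $\phi$ the weight $r$, and an $r$-th derivative of $\pi$ or $p$ the weight $r+1$. Variables of weight two enter (\ref{constraints}) only through
\begin{equation}
-\sqrt h\,(h^{ac}h^{bd}-h^{ab}h^{cd})\partial_c\partial_dh_{ab},\qquad
-2h_{ac}\partial_b\pi^{bc},
\label{top}
\end{equation}
and no higher weight occurs. Since $(h^{12})^2-h^{11}h^{22}\neq0$, the constraints can be solved for $\partial_1^2h_{22}$ and $\partial_1\pi^{1a}$. These four variables and their derivatives are called dependent. All other components and derivatives of $z$ are called free.

By induction on the weight, and within one weight on the number of factors $\partial_1$, the differentiated constraints express each dependent variable through free variables of at most the same weight. Hence the base point and the free variables are coordinates on the set $\mathcal C$ of formal power series solutions. Each function on $\mathcal C$ used below depends on finitely many coordinates. At a fixed base point the tangent space of $\mathcal C$ is the space $\mathcal K$ of formal solutions of $Lv=0$, which is again parametrized by free data.

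The same elimination shows that every differential operator acting on $v$ is, in a unique way, an operator applied to $Lv$ plus an operator containing only free derivatives of $v$. In particular
\begin{equation}
LW=T^*L+S,
\label{division}
\end{equation}
where $S$ contains only free derivatives. This defines $T$ and $S$ with smooth coefficients on $\mathcal C$. If $S$ vanishes along a solution, then $L\Theta=T^*LJ$, and the adjoint of this equation is (\ref{ordinary}). By uniqueness, the operator $T$ in (\ref{ordinary}) does not depend on the chart.

Let $\zeta\neq0$ be a constant combination of $\partial_2$ and $\partial_3$. These two derivatives map free variables to free variables, and $\zeta z\in\mathcal K$. Therefore $\zeta z=0$ if and only if $\zeta$ annihilates the free data of $z$. The same holds for $v\in\mathcal K$ on a $\zeta$-invariant background. Thus the $\zeta$-invariant formal solutions form a submanifold $\mathcal C_\zeta$, given by linear equations in the free variables. Its tangent vectors at a fixed base point are the $\zeta$-invariant elements of $\mathcal K$, and total derivatives are tangent to it. For $\zeta=\partial_3$ it is denoted by $\mathcal C_3$.

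\subsection{Leading Parts and Plane Waves}

Take the base point as origin. A perturbation has \emph{level} $n$ if $\delta h,\delta\phi=O(x^n)$ and $\delta\pi,\delta p=O(x^{n-1})$. Its \emph{leading part} consists of the terms of exactly these degrees. Every formal perturbation has level $0$. Four facts will be needed. They are invariant under linear changes of coordinates and are written for $h_{ab}(0)=\delta_{ab}$.

(a) By (\ref{top}), the leading part of an element of $\mathcal K$ obeys the linearized constraints of flat space,
\begin{equation}
\partial_a\partial_b\delta h_{ab}-\partial^2\delta h_{aa}=0,\qquad\partial_b\delta\pi^{ab}=0 .
\label{flat}
\end{equation}
Conversely, every homogeneous solution of (\ref{flat}) is the leading part of the element of $\mathcal K$ with the same free data. Indeed, the elimination gives zero in weights below $n$ and reduces to that for (\ref{flat}) in weight $n$.

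(b) If $\eta=O(x^{n+1})$, then $X\eta$ has level $n$ by (\ref{ADM}). Its leading part is obtained from the terms of degree $n+1$ in $\eta$ by
\begin{equation}
X_0\eta=(2\partial_{(a}\xi_{b)},\ \partial_a\partial_bN-\delta_{ab}\partial^2N,\ 0,\ 0).
\end{equation}
The kernel of $X_0$ contains only polynomials of degree at most one. So if $\eta=O(x^2)$ and $X\eta$ has level $n$, then $\eta=O(x^{n+1})$, and the leading part of $X\eta$ lies in the image of $X_0$.

(c) The homogeneous solutions of (\ref{flat}) are Cauchy data of homogeneous polynomial solutions of degree $n$ of the linearized Einstein equations and of the wave equation on Minkowski space. Gauge transformations change these data by the image of $X_0$. Among the solutions are the plane waves
\begin{equation}
\delta g_{ab}=\tau_{ab}\,(k\cdot x\pm|k|t)^n,\qquad\text{or}\qquad
\delta\phi=(k\cdot x\pm|k|t)^n,
\label{waves}
\end{equation}
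with real $k\neq0$ and with $\tau\neq0$ traceless and transverse to $k$. The data of a gravitational wave with $n\geq2$ are not in the image of $X_0$, because their linearized Ricci tensor $-\frac12\partial^2\delta h_{ab}$ is nonzero.

The waves (\ref{waves}) span all solutions of degree $n$ modulo gauge. To see this, recall that a metric perturbation is pure gauge if $n\leq1$. For $n\geq2$ a solution is determined modulo gauge by the $(n-2)$-th derivative of its Weyl spinor, which is totally symmetric in its $n+2$ unprimed and in its $n-2$ primed indices \cite{Penrose}. These spinors form an irreducible real representation of the Lorentz group, since the complex representation is irreducible and inequivalent to its conjugate. The scalar solutions correspond to symmetric traceless tensors, which are irreducible too. In both cases the waves span a nonzero invariant subspace, hence everything. By continuity, any dense set of null covectors $(\pm|k|,k)$ suffices.

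(d) For fixed $\kappa=(N,\xi)$ let $A_\kappa v$ be the derivative of $X\kappa$ with respect to $z$ in the direction $v$. If $N=0$, then $A_\kappa=\mathcal L_\xi$. In general (\ref{ADM}) shows that $A_\kappa$ maps level $n+1$ to level $n$ and acts on leading parts as $N(0)\partial_t+\xi^a(0)\partial_a$, where $\partial_t$ is the linearized evolution on flat space. A wave of degree $n+1$ is therefore sent to the corresponding wave of degree $n$ multiplied by
\begin{equation}
(n+1)\left[\xi(0)\cdot k\pm N(0)|k|\right].
\label{factor}
\end{equation}

\section{Consistent Principles with and without Killing Fields}

\subsection{Configurations with a Killing Field}

Let $\Theta$ be local and consistent. Consider a formal solution with a formal KID $\kappa$ such that $\kappa(0)\neq0$. For this fixed $\kappa$ the expression $LWX\kappa$ vanishes on all of $\mathcal C$. Differentiate it along $v\in\mathcal K$. Since $X\kappa=0$ on the background, the variation of $LW$ drops out, and one is left with
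\begin{equation}
LWA_\kappa v=0\qquad\text{for all }v\in\mathcal K .
\label{key}
\end{equation}
The canonical case $W=1$ shows that $A_\kappa\mathcal K\subset\mathcal K$.

Now let $v\in\mathcal K$ have level $n$. The factor (\ref{factor}) is nonzero on a dense set of null covectors. By (a)--(d) there are $u_n\in\mathcal K$ of level $n+1$ and $\eta_n=O(x^{n+1})$ such that $v-A_\kappa u_n-X\eta_n$ has level $n+1$. This remainder lies in $\mathcal K$, so the step can be repeated. The sums of the $u_n$ and of the $\eta_n$ converge as formal series, and hence
\begin{equation}
\mathcal K=A_\kappa\mathcal K+\operatorname{im}X .
\end{equation}
By (\ref{key}) and (\ref{consistent}), $LW$ annihilates both summands. Thus $Sv=0$ for all $v\in\mathcal K$. The free data of $v$ are arbitrary, so the coefficients of $S$ vanish at the base point.

Call a smooth solution \emph{symmetric} if every nonempty open set contains an open set carrying a nonzero KID. This includes every slice of a spacetime with a nonzero Killing field preserving $\phi$, whether or not the field is tangent to the slice. For a symmetric solution the argument applies at a dense set of points, and $S=0$ everywhere by continuity. It also applies at each point of $\mathcal C_\zeta$, with $\kappa=(0,\zeta)$. This proves the first result.

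\medskip\noindent
\textbf{Result 1.} \emph{Every consistent local principle is ordinary at every symmetric solution of the constraints. The identity $Y=XT$ also holds on each $\mathcal C_\zeta$.}
\medskip

The action of $T$ on the symmetry itself can be computed. Put $e=(0,\partial_3)$. Regard $Te$ as a function of the base point and the free variables, and let $B$ be its linearization. On $\mathcal C_3$ one has $X(Te)=WXe=0$. Differentiation along a $\partial_3$-invariant $u\in\mathcal K$ gives
\begin{equation}
A_{Te}\,u=-X(Bu).
\end{equation}
Choose the free data of $u$ to be those of a gravitational wave of degree $n+1$ with $k_3=0$. For large $n$ one has $Bu=O(x^2)$, because $B$ has finite order. By (b) and (c), the factor (\ref{factor}) formed with $Te$ must vanish. This holds for both signs and all $k$ with $k_3=0$. Hence $Te=ce$ for a function $c$ on $\mathcal C_3$.

The metric component of $X(ce)=0$ reads $h_{3a}\,dc/dx^b+h_{3b}\,dc/dx^a=0$, so all total derivatives of $c$ vanish. Suppose that $c$ depends on some free variables, and choose among them a variable $y$ with the largest number of factors $\partial_2$. Then $\partial_2y$ is a coordinate on $\mathcal C_3$ that occurs in $dc/dx^2$ only through $(\partial c/\partial y)\,\partial_2y$. This contradicts $dc/dx^2=0$. So $c$ depends on $x$ only, and its derivatives vanish:
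\begin{equation}
Te=ce\quad\text{on }\mathcal C_3,\qquad c\text{ locally constant}.
\label{eigen}
\end{equation}

\subsection{Principles without Derivatives}

Let $\Theta$ now be ultralocal and consistent. Write $T(0,\xi)=(\mu\xi,t\xi)$ with differential operators $\mu$ and $t$. On $\mathcal C_3$, Result 1 gives
\begin{equation}
W\mathcal L_\xi z=X(\mu\xi,t\xi)\qquad\text{for all }\xi .
\label{ultra}
\end{equation}
The left side has order one in $\xi$. Suppose that $d=\max(\operatorname{ord}\mu+2,\operatorname{ord}t+1)\geq2$. The symbol of order $d$ of the right side must then vanish. Its metric component is $2k_{(a}(t_{d-1}\xi)_{b)}$, which forces $t_{d-1}=0$. Its $\pi$ component is then $\sqrt h(k^ak^b-h^{ab}k^2)\mu_{d-2}\xi$, which forces $\mu_{d-2}=0$. This contradicts the definition of $d$. Thus $\mu=0$ and $t$ is a matrix.

In the metric component of (\ref{ultra}), derivatives of $\xi$ occur on the right as $2h_{m(a}t^m{}_n\partial_{b)}\xi^n$. On the left their coefficients depend only on $(x,z)$. This determines $t$ as a function of $(x,z)$, by an equation that is covariant under linear changes of coordinates.

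Any nonzero constant vector can be made into $\partial_3$ by such a change, and every value of $(x,z)$ occurs in the corresponding $\mathcal C_3$. By (\ref{eigen}) every vector is therefore an eigenvector of $t$. Hence $t$ is the identity times a locally constant number $c$. With $\xi=\partial_2$, equation (\ref{ultra}) becomes $W\partial_2z=c\,\partial_2z$. All components of $\partial_2z$ are free coordinates on $\mathcal C_3$, so $W=c$. Conversely, $cJ$ is consistent.

\medskip\noindent
\textbf{Result 2.} \emph{An ultralocal principle, defined on a connected open set of values $(x,z)$, is consistent if and only if $\Theta=cJ$ with a constant $c$.}
\medskip

This covers (\ref{kober}) for all smooth $\alpha$ and $\beta$ and for all ultralocal choices of the remaining commutators. The first example of \cite{Kober}, with $\alpha=\pi^{mn}\pi_{mn}$ and $\beta^{cd}_{ab}=2\pi_{ab}\pi^{cd}$, is anomalous already at order $\lambda$. In the second example $\alpha=h^{mn}h_{mn}$ and $\beta=0$. If $h^{mn}$ is the inverse metric, this only multiplies the gravitational commutator by $1+3\lambda$. If the indices are raised with a fixed background metric, it is anomalous as well.

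\subsection{Configurations without Killing Fields and Representation of the Variables}

Nontrivial consistent principles must therefore contain derivatives. Their construction starts from a local right inverse of $L$. For $\eta=(N,\xi)$ consider the ten quantities
\begin{equation}
s=(N,\ \xi_a,\ D_aN,\ D_{[a}\xi_{b]}).
\end{equation}
The metric component of (\ref{ADM}) expresses $D_{(a}\xi_{b)}$ through $s$ and $X\eta$. The Ricci identity expresses $D_aD_{[b}\xi_{c]}$ through $\xi$ and first derivatives of $D_{(a}\xi_{b)}$. The $\pi$ component can be solved for $D_aD_bN$, and the two matter components are then algebraic in $s$. Hence, for any $z$,
\begin{equation}
\nabla s=\mathcal A\,X\eta,\qquad\sigma s=\mathcal A'X\eta .
\label{prolong}
\end{equation}
Here $\nabla$ is a connection on a bundle of rank ten, $\sigma$ is a bundle map, and $\mathcal A,\mathcal A'$ are differential operators. All are built locally and covariantly from $z$. The KIDs correspond exactly to the parallel sections with $\sigma s=0$.

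Let $M_0$ consist of $\sigma$ and the curvature of $\nabla$, and put $M_j=(M_0,\nabla M_0,\dots,\nabla^jM_0)$. Differentiating (\ref{prolong}) gives $M_js=\mathcal A_jX\eta$ with differential operators $\mathcal A_j$. Using the fibre metrics induced by $h$, define the local scalar
\begin{equation}
\Delta=\det\left(M_{10}^TM_{10}\right).
\end{equation}
It vanishes wherever a nonzero local KID exists.

Conversely, suppose that $\Delta=0$ on an open set. On a smaller open set the eleven nested spaces $\ker M_0\supset\dots\supset\ker M_{10}$ have constant dimensions between $1$ and $10$. Hence $\ker M_j=\ker M_{j+1}$ for some $j$. A section $s$ of this subbundle obeys $M_j\nabla s=-(\nabla M_j)s=0$. The subbundle is thus preserved by $\nabla$. It is also flat and annihilated by $\sigma$, so it contains local KIDs. A solution is therefore symmetric if and only if $\Delta\equiv0$.

Where $\Delta\neq0$ one has $s=(M_{10}^TM_{10})^{-1}M_{10}^T\mathcal A_{10}X\eta$. The first four components define a differential operator $\mathcal G$ with $\mathcal GX=1$. Taking adjoints gives
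\begin{equation}
LQ=1,\qquad Q=-J\mathcal G^*.
\end{equation}
This holds off the constraint surface as well.

Now let $Z$ denote canonical variables. Let $\Phi_\lambda=\Phi+\sum_{n\geq1}\lambda^n\Phi_n$ be any local constraints that close under the canonical bracket with local structure functions. Examples are $\Phi_\lambda=\Phi$ and the constraints with a $\lambda$-dependent potential. The generalized variables are sought in the form
\begin{equation}
z=Z+\sum_{n\geq1}\lambda^nz_n(Z),\qquad\Phi(z)=\Phi_\lambda(Z).
\label{representation}
\end{equation}
At order $\lambda^n$ the second equation reads $Lz_n=\Phi_n-r_n$. Here $r_1=0$, and $r_n$ is a polynomial without constant term in $z_1,\dots,z_{n-1}$ and their derivatives. For any local expression $w(Z)$ with the index structure of $z$, a solution is
\begin{equation}
z_1=w+Q(\Phi_1-Lw),\qquad z_n=Q(\Phi_n-r_n)\quad(n\geq2).
\label{recursion}
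\end{equation}
The series can be inverted order by order with local coefficients. The variables $z$ therefore have the local bracket
\begin{equation}
\Theta=z'Jz'^*=J+\lambda\left(z_1'J+Jz_1'^*\right)+\mathcal O(\lambda^2),
\label{theta}
\end{equation}
where the prime denotes linearization in $Z$. As the canonical bracket in other variables, it obeys the Jacobi identity to all orders. The constraints $\Phi(z)$ close under it because the $\Phi_\lambda(Z)$ close. It is spatially covariant if $w$ and $\Phi_\lambda$ are.

Equation (\ref{representation}) is the representation of the generalized variables. Up to factor ordering, the corresponding Wheeler--DeWitt equations are $\Phi_\lambda(\hat Z)\Psi=0$. If $w$ has only the component $\pi^{mn}\pi_{mn}\pi^{ab}/h$, it is the covariant form of the first-order representation of \cite{Kober}, and (\ref{recursion}) supplies the terms that remove its anomaly.

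In general these principles are defined for $\Delta\neq0$. If $\Phi_\lambda=\Phi$ and $w$ contains a smooth cutoff that vanishes near $\Delta=0$, all $z_n$ vanish there too. The principle is then defined on all configurations.

It remains to show that such a principle can change the evolution of any nonsymmetric solution $\bar z$. Work in a chart where $\Delta\neq0$ and take $\eta=(1,0)$. This is not a KID, so some component $(X\eta)^\ell$ is nonzero at some point $x_0$, which is taken as origin. Choose a smooth field $\tilde v$ whose Taylor series at $x_0$ lies in $\mathcal K$ and has as leading part a gravitational wave of high degree. Then $v=(1-QL)\tilde v$ solves $Lv=0$ and has the same Taylor series. It is not of the form $X\eta'$ near $x_0$, since $\eta'=\mathcal Gv=O(x^2)$ would contradict (b) and (c).

Take $\Phi_\lambda=\Phi$ and
\begin{equation}
w(Z)=\chi\,\left(Z^\ell-\bar z^\ell\right)\frac{v}{(X\eta)^\ell}.
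\label{example}
\end{equation}
The quotient is a fixed function of $x$, evaluated on $\bar z$. The cutoff $\chi(x,\Delta)$ has small support and equals one near the values taken at $x_0$. Since $w(\bar z)=0$, one finds $z_1(\bar z)=0$ and $z_1'X\eta=(1-QL)v=v$ near $x_0$. The motion of $Z$ is $X\eta$, so near $x_0$ that of $z$ is
\begin{equation}
Y\eta=X\eta+\lambda v+\mathcal O(\lambda^2).
\end{equation}
This is not an Einstein motion for any lapse and shift.

Suppose in addition that $\bar z$ has three scalar invariants $I^i$ with independent gradients at a point where $\Delta\neq0$. Then the example can be made covariant. One uses the $I^i(Z)$ as coordinates in (\ref{example}) and includes their Gram determinant in the cutoff. The variation of $Z^\ell-\bar z^\ell$ under $X\eta$ becomes $(X\tilde\eta)^\ell$ with $\tilde\eta=(1,-\delta I)$. Since $\tilde\eta$ is not a KID either, the argument goes through with this expression in the denominator.

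Together with Result 1 this gives an exact criterion.

\medskip\noindent
\textbf{Result 3.} \emph{For a smooth solution of the constraints the following are equivalent:}

\emph{(i) some consistent local principle is not ordinary at it;}

\emph{(ii) some nonempty open set carries no nonzero local KID;}

\emph{(iii) $\Delta\not\equiv0$.}

\noindent\emph{If they hold, the principle can be chosen as a formal series $J+\mathcal O(\lambda)$ that is defined on all configurations, is consistent and obeys the Jacobi identity to all orders, and has the representation (\ref{representation}), (\ref{recursion}).}
\medskip

Vacuum solutions without local KIDs exist. They are generic, for example, among asymptotically flat data \cite{BCS}.

\section{Application to Quantum Cosmology}

\subsection{Brackets of Observables in the Presence of Two Commuting Symmetries}

Result 1 fixes the trajectories of a symmetric universe, but it still leaves room for deformed brackets between observables. To exclude these, let $\Theta$ be local and consistent. Let $z$ be a solution which near each point is independent of $x^2$ and $x^3$ in a suitable chart. Equivalently, $z$ is locally preserved by two commuting, pointwise independent vector fields.

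The Taylor series of $z$ lies in $\mathcal C_3$, and in $\mathcal C_\zeta$ for every $\zeta=\partial_2+r\partial_3$ with real $r$. On $\mathcal C_\zeta$ one has $WXe=X(Te)$. Differentiate this at $z$ along a $\zeta$-invariant $u\in\mathcal K$. On the background $Xe=0$ and $Te=ce$, so
\begin{equation}
(W-c)\,\partial_3u=XBu .
\label{ridge}
\end{equation}
This equation is linear in $u$, and its operators do not depend on $r$. The polynomials $(x^1)^j(x^3-rx^2)^m$ span all polynomials, so it holds whenever the free data of $u$ are polynomial. Each of its Taylor coefficients involves only finitely many free data. Hence it holds for all $u\in\mathcal K$.

By (\ref{eigen}), $Te$ is constant along $\mathcal C_3$. Thus $B$ contains only free derivatives with at least one factor $\partial_3$, that is, $B=C\partial_3$. Integration of the free data shows that $\partial_3$ maps $\mathcal K$ onto itself. Therefore (\ref{ridge}) becomes
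\begin{equation}
Wv=cv+XCv\qquad\text{whenever }Lv=0 .
\label{scalar}
\end{equation}

Two overlapping charts give the same $c$ and the same $Cv$. To see this, subtract the two versions of (\ref{scalar}) to get $(\tilde c-c)v=X\Gamma v$, where $\Gamma=C-\tilde C$ is written in the free derivatives of the first chart. A gravitational wave of high degree gives $\tilde c=c$ by (b) and (c). Then $X\Gamma v=0$, and (b) implies $\Gamma v=0$ for all $v\in\mathcal K$ of sufficiently high level.

If $\Gamma\neq0$, select a term with the largest number of factors $\partial_3$ and a base point where its coefficient is nonzero. Let the only nonzero free datum of $v$ be this derivative with $m$ further factors $\partial_3$. Then $\partial_3^m\Gamma v(0)\neq0$, which is a contradiction for large $m$. So (\ref{scalar}) holds on all of $\Sigma$.

Let $F$ and $G$ have smooth, compactly supported functional derivatives at $z$. Suppose that they are gauge invariant there, which means $dF(X\eta)=dG(X\eta)=0$ for all $\eta$. Then $v=J\,\delta G/\delta z$ solves $Lv=0$, and $\{F,G\}=dF(Wv)=c\,dF(v)$.

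\medskip\noindent
\textbf{Result 4.} \emph{At a solution that near each point has two commuting independent spatial symmetries, every consistent local principle satisfies}
\begin{equation}
\{F,G\}=c\,\{F,G\}_0
\end{equation}
\emph{for all such gauge invariant $F$ and $G$. The number $c$ is the locally constant one of (\ref{eigen}).}
\medskip

In particular, the gauge invariant linear perturbations of a Friedmann universe have canonical brackets up to a single factor. This factor cannot depend on the wavelength or on the epoch.

\subsection{Consequences for the Generalized Cosmological Wheeler--DeWitt Equation}

Consider the configurations invariant under one of three compact groups. The group $SO(4)$ on $S^3$ gives the closed Friedmann model. The translations of $T^3$ give Bianchi I, and after extension by the cubic group the flat Friedmann model. The group $U(1)\times SO(3)$ on $S^1\times S^2$ gives the Kantowski--Sachs model.

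In each case two commuting generators are independent at any given point. On $S^3$ one takes a left-invariant and a right-invariant vector field. Moreover, in each case an invariant shift preserves all invariant configurations.

Let $\mathcal P$ denote the group average. A function $f$ on minisuperspace extends to the functional $f\circ\mathcal P$. The bracket of two such functionals, evaluated at invariant configurations, is the reduced bracket. For a covariant principle this is the usual symmetry reduction. The reduced constraint $H$ is the restriction of $\Phi[(1,0)]$. By invariance, $H\circ\mathcal P$ and $\Phi[(1,0)]$ have the same first derivative at invariant configurations.

At such a configuration $X$ commutes with the group. Hence $\mathcal PX\eta=X\mathcal P\eta$ is a multiple of $X(1,0)$ for every $\eta$. In particular $f\circ\mathcal P$ is gauge invariant wherever $\{f,H\}_0=0$. On the surface $H=0$, Results 1 and 4 now give
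\begin{align}
\{f,H\}&=\nu\,\{f,H\}_0&&\text{for all }f,\label{mini1}\\
\{f,g\}&=c\,\{f,g\}_0&&\text{wherever }\{f,H\}_0=\{g,H\}_0=0.\label{mini2}
\end{align}
Here $\nu$ is the average of the lapse in $T(1,0)$, and $c$ is locally constant on the surface. The trajectories in minisuperspace are thus those of general relativity. Only their parametrization and the overall normalization of the brackets of observables can change.

Many models have $m\geq2$ canonical pairs with $\{q^i,p_j\}=f_i\,\delta^i_j$ and all other brackets zero. Consider a point of the constraint surface at which no pair is at rest under the canonical flow. There (\ref{mini1}) gives $f_i=\nu$ for all $i$. The canonical bracket has rank $2m-2>0$ on the covectors annihilating the flow, so (\ref{mini2}) gives $\nu=c$. Therefore
\begin{equation}
f_1=\dots=f_m=c .
\label{equal}
\end{equation}

The closed Friedmann model of \cite{Kober} has, after constant rescalings of the variables,
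\begin{equation}
H=\frac12\left(-\frac{\pi_a^2}{a}+\frac{\pi_\phi^2}{a^3}-a+\frac{\Lambda a^3}{3}+m_\phi^2a^3\phi^2\right).
\end{equation}
Its Wheeler--DeWitt equation results from $\hat\pi_a=-i(1-\lambda\partial_a^2)\partial_a$ and $\hat\pi_\phi=-i\partial_\phi$. To first order this corresponds to
\begin{equation}
\{a,\pi_a\}=1+3\lambda\pi_a^2,\qquad\{\phi,\pi_\phi\}=1,\qquad
\frac{da}{d\phi}=-(1+3\lambda\pi_a^2)\,\frac{a^2\pi_a}{\pi_\phi}.
\end{equation}
For $\lambda\neq0$ this contradicts (\ref{mini1}) wherever $\pi_a\pi_\phi\neq0$. A deformation of $\{\phi,\pi_\phi\}$ does not help, since (\ref{equal}) would still require $1+3\lambda\pi_a^2$ to be constant. The model is therefore not the reduction of a consistent local principle, whatever derivative terms are added in the full theory.

The same conclusion holds for the deformed Schwarzschild interiors of \cite{Bosso},\cite{Fragomeno}. These keep the classical constraint and multiply the two canonical brackets by nonconstant factors, in conflict with (\ref{equal}).

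\section{Summary and Discussion}

Generalized quantization principles for the gravitational field have been subjected to the requirement that the constraints of general relativity remain first class. Without derivatives, only a constant rescaling of the canonical commutators survives. With derivatives, consistent principles exist to all orders in the deformation parameter, and they can alter the evolution of exactly those solutions that have a region without local Killing fields. In the Friedmann, Bianchi I and Kantowski--Sachs models they change neither the trajectories nor, up to a constant, the brackets of observables.

The results concern the leading order in $\hbar$. This suffices for the exclusions. For the construction it leaves open the regularization of the operators, as in ordinary quantum geometrodynamics, and no convergence of the series in $\lambda$ is claimed. The examples defined on all configurations are equivalent to general relativity through the change of variables (\ref{representation}), and their effect lies in which field is identified as the metric. On the set $\Delta\neq0$, any first-class local modification of the constraints can be traded for a modification of the brackets.

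A deformed cosmological bracket of the usual kind can thus come from a consistent full theory only if one of the hypotheses fails. The commutators may be nonlocal, as in \cite{Faizal}. They may be singular at symmetric configurations. Or the constraints themselves may be changed, as in \cite{Gingrich}.

\end{document}
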